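\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{An elementary proof of the approximation\\ of haptotaxis by chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cell movement guided by contact is modelled by nonlocal haptotaxis equations, and movement guided by secreted chemicals by Keller--Segel type systems. Ishii, Murakawa and Tanaka proved that, on a periodic domain of any dimension, a model of the first kind with degenerate diffusion and density saturation is approximated by a parabolic--parabolic system of the second kind. We give a short, self-contained proof of their theorem under the same assumptions. We approximate the convolution operator in $L^2$ rather than its kernel in $L^1$, which requires only the Weierstrass theorem and partial fractions. A single compactness lemma then gives both the existence of solutions, as limits of ordinary differential equations, and their convergence to solutions of the nonlocal model.
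\end{abstract}

\section{Introduction}

Cells in a developing tissue locate one another by touch and by chemical signals. The first mechanism leads to nonlocal adhesion models, which go back to \citet{APS}. With the population pressure of \citet{MTo} and the density saturation of \citet{CMSTT}, the cell density $u$ obeys the nonlocal haptotaxis model
\begin{equation}\label{AD}
\partial_t u=\Delta\beta(u)-\nabla\cdot\bigl(g(u)\,\nabla W*u\bigr)
\qquad\text{in }Q_T:=\Omega\times(0,T].
\end{equation}
Here $\Omega=\R^N/(2L\Z)^N$, and $*$ is convolution on $\Omega$. The function $\beta$ describes a diffusion that may degenerate, $g$ switches off the drift at the densities $0$ and $1$, and $W$ is the interaction potential.

The second mechanism, with $M$ chemicals $v_1,\dots,v_M$, leads to the Keller--Segel type system
\begin{equation}\label{KS}
\left\{
\begin{aligned}
\partial_t u&=\Delta\beta(u)-\nabla\cdot\Bigl(g(u)\sum_{j=1}^M a_j\nabla v_j\Bigr),\\
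\xi\,\partial_t v_j&=d_j\Delta v_j-v_j+u\qquad(j=1,\dots,M),
\end{aligned}
\right.
\end{equation}
with sensitivities $a_j\in\R$, diffusion coefficients $d_j>0$ and relaxation time $\xi>0$. Let $w_j$ be the periodic Green function of $1-d_j\Delta$. When $\xi=0$ we have $v_j=w_j*u$, and \eqref{KS} becomes \eqref{AD} with the potential $\sum_j a_jw_j$.

\citet{NTY} used sums of Green functions to replace nonlocal reactions by diffusing substances in one dimension. \citet{MT} did the same for nonlocal advection with linear diffusion, also in one dimension. In higher dimensions, \citet{IT1,IT2} approximated radial kernels by such sums, in Sobolev spaces and in $L^1$ respectively. The result that concerns us is the main comparison theorem of \citet[Theorem~2.10]{IMT}: in every dimension, the parameters in \eqref{KS} can be chosen so that some weak solutions of \eqref{AD} and \eqref{KS} are as close as desired in $L^2(Q_T)$.

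Their proof constructs solutions of \eqref{KS} by a non-degenerate regularization and Schauder's theorem, in the manner of \citet{BKU}. This step uses quasilinear parabolic theory, semigroup estimates and a uniqueness argument. The kernel $\nabla W$ is approximated in $L^1$ by Wiener's Tauberian theorem, whose hypothesis is checked through integrals of Bessel functions. Three successive limits then remove the regularization, the relaxation time and the kernel error.

Our proof replaces these tools by two observations. First, the population equation is stable under \emph{weak} $L^2$ convergence of the drift, and this remains true when the equation is projected onto finitely many Fourier modes. Existence therefore reduces to ordinary differential equations, and the same lemma handles the kernel error and the relaxation time in one joint limit. Second, since only the $L^2$ norm of the drift matters, it suffices to approximate the Fourier symbol of $\nabla W$ uniformly. This is a problem about rational functions of one variable, and it is the same in all dimensions.

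Several ingredients are borrowed. The energy estimate and the bound $0\le u\le1$ use the same kind of test functions as \citet{IMT}, justified by the convexity argument of \citet[Lemma~1.5]{AL}. Strong convergence is obtained from a duality pairing and monotonicity, as in \citet{Mou} and \citet{ACM}. The Galerkin method is classical \citep{Lions}, and the truncation of the chemical source also appears in \citet{GJZ}. The error equation in Section~\ref{sec:relax} is a variant of one in \citet{IT2}. Polynomial approximation of kernels occurs in \citet{NTY}, \citet{MT} and \citet{IT2}, while \citet{IT1} work with Fourier symbols and expand products of them in partial fractions. Uniform approximation by polynomials in resolvents is a familiar device of spectral theory \citep[Section~VIII.7]{RS}. Our contribution is the reduction of the whole theorem to these elementary steps.

We state the results in Section~\ref{sec:results} and construct solutions of \eqref{KS} in Section~\ref{sec:exist}. Sections~\ref{sec:relax} and~\ref{sec:kernel} estimate the relaxation error and the kernel error, and Section~\ref{sec:main} combines them.

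\section{Assumptions and main results}\label{sec:results}

The hypotheses and the notions of solution are those of \citet{IMT}.
\begin{itemize}
\item[(H1)] $\beta\in C^2(\R)$ is strictly increasing, and $\beta(0)=0$.
\item[(H2)] $g$ is Lipschitz continuous on $\R$ and vanishes outside $[0,1]$.
\item[(H3)] The initial density satisfies $0\le u_0\le1$ a.e.
\item[(H4)] $\nabla W=\sum_{\ell\in\Z^N}\nabla K(\cdot-2L\ell)$ in $L^1(\Omega)$, where $K$ is radial and $|\nabla K|\in L^1(\R^N)$.
\end{itemize}
We write $\|\cdot\|$ and $\|\cdot\|_T$ for the norms of $L^2(\Omega)$ and $L^2(Q_T)$, for scalar and vector functions alike. We set
\[
V:=H^1(\Omega),\qquad X:=H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)),
\]
and $\la\cdot,\cdot\ra$ is the $L^2(\Omega)$ inner product or the pairing of $V^*$ with $V$. Fourier coefficients are $\hat f(k)=\int_\Omega f e^{-ik\cdot x}dx$ for $k\in(\pi/L)\Z^N$. In particular, $\hat w_j(k)=(1+d_j|k|^2)^{-1}$.

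\begin{definition}
A weak solution of \eqref{AD} is a function $u\in H^1(0,T;V^*)$ with $0\le u\le1$ a.e., $\beta(u)\in L^2(0,T;V)$ and $u(0)=u_0$, such that
\begin{equation}\label{weak}
\int_0^T\la\partial_tu,\varphi\ra\,dt+\int_0^T\la\nabla\beta(u)-g(u)b,\nabla\varphi\ra\,dt=0
\qquad\text{for all }\varphi\in L^2(0,T;V),
\end{equation}
where $b=\nabla W*u$.
\end{definition}

\begin{definition}
A weak solution of \eqref{KS} with initial data $(u_0,v_{01},\dots,v_{0M})$ consists of a function $u$ as above, now with $b=\sum_ja_j\nabla v_j$ in \eqref{weak}, and functions $v_j\in X$ that satisfy their equations a.e.\ and $v_j(0)=v_{0j}$.
\end{definition}

The first result provides solutions of the chemotaxis system.

\begin{theorem}\label{thm:exist}
Assume \textup{(H1)--(H3)}. For any $M\in\N$, $a_j\in\R$, $d_j>0$, $\xi>0$ and $v_{0j}\in V$, system \eqref{KS} has a weak solution.
\end{theorem}

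The second result selects the sensitivities and the diffusion coefficients.

\begin{theorem}\label{thm:kernel}
Assume \textup{(H4)}. For every $\delta>0$ there are $M\in\N$, $a_j\in\R$ and $d_j\in[1,2]$ such that
\[
\Bigl\|\nabla W*f-\sum_{j=1}^Ma_j\nabla w_j*f\Bigr\|\le\delta\|f\|
\qquad\text{for all }f\in L^2(\Omega).
\]
\end{theorem}

For the comparison we use the compatible initial data
\begin{equation}\label{init}
u(0)=u_0,\qquad v_j(0)=w_j*u_0\in H^2(\Omega)\qquad(j=1,\dots,M).
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
Assume \textup{(H1)--(H4)}, and let $\eps>0$ and $T>0$. There are $M\in\N$, $a_j\in\R$, $d_j>0$ and $\xi\in(0,1]$ with the following property. Problem \eqref{KS}, \eqref{init} has a weak solution, and for each of its weak solutions $(u^{\xi,M},v_1^{\xi,M},\dots,v_M^{\xi,M})$ there is a weak solution $u$ of \eqref{AD} with initial datum $u_0$ such that
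\[
\|u-u^{\xi,M}\|_{L^2(Q_T)}<\eps.
\]
\end{theorem}

This contains Theorem~2.10 of \citet{IMT}, which asserts the existence of one such pair of solutions. It also shows that \eqref{AD} has a weak solution.

Besides textbook facts on Fourier analysis and Sobolev spaces, we use the Weierstrass approximation theorem and the Aubin--Lions lemma. The latter is needed in the following form \citep[Corollary~4]{Simon}: since $L^2(\Omega)$ is compactly embedded in $V^*$, bounded subsets of $L^2(Q_T)\cap H^1(0,T;V^*)$ are relatively compact in $L^2(0,T;V^*)$.

\section{Existence of weak solutions for the chemotaxis system}\label{sec:exist}

Put $\sigma(s):=\min\{\max\{s,0\},1\}$ and $\rho(s):=s-\sigma(s)$. Weak solutions take values in $[0,1]$, so we may, and from now on do, replace $\beta$ by $\beta\circ\sigma+\rho$. The new $\beta$ is strictly increasing, has slope $1$ outside $[0,1]$, and has a global Lipschitz constant $\Lambda$.

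\subsection{The population equation with a given drift}

Let $P_n$ be the orthogonal projection of $L^2(\Omega)$ onto the Fourier modes $|k|\le n$. It commutes with derivatives and tends strongly to the identity $I$. Let $P$ be $I$ or one of the $P_n$, and let $b\in L^2(Q_T)^N$. We call $u\in L^2(Q_T)\cap H^1(0,T;V^*)$ a \emph{$(P,b)$-solution} if $Pu=u$, $u(0)=Pu_0$, $P\beta(u)\in L^2(0,T;V)$ and
\begin{equation}\label{Pb}
\partial_tu=\nabla\cdot\bigl(\nabla P\beta(u)-P(g(u)b)\bigr)\qquad\text{in }L^2(0,T;V^*).
\end{equation}
For $P=I$, this equation is \eqref{weak}.

\begin{lemma}\label{lem:bound}
There is a constant $C_0$, depending only on $\beta$, $g$, $\Omega$ and $T$, such that every $(P,b)$-solution satisfies
\[
\|u\|_T+\|P\beta(u)\|_{L^2(0,T;V)}+\|\partial_tu\|_{L^2(0,T;V^*)}\le C_0(1+\|b\|_T).
\]
If $P=I$, then also $0\le u\le1$ a.e.
\end{lemma}

\begin{proof}
Let $\psi$ be a nondecreasing Lipschitz function with $P\psi(u)\in L^2(0,T;V)$, and let $\Psi(s):=\int_0^s\psi$. Extend $u$ by $Pu_0$ for $t<0$. Then $D_hu:=(u-u(\cdot-h))/h$ tends to $\partial_tu$ in $L^2(0,T;V^*)$ as $h\downarrow0$. Convexity gives $D_h\Psi(u)\le\psi(u)D_hu$. Integrating, and using $PD_hu=D_hu$, we find
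\[
\frac1h\int_{t-h}^t\int_\Omega\Psi(u)-\int_\Omega\Psi(Pu_0)\le\int_0^t\la D_hu,P\psi(u)\ra .
\]
Let $h\downarrow0$ and insert \eqref{Pb}. For a.e.\ $t$ we obtain
\begin{equation}\label{energy}
\int_\Omega\Psi(u(t))+\int_0^t\la\nabla P\beta(u)-g(u)b,\nabla P\psi(u)\ra\le\int_\Omega\Psi(Pu_0).
\end{equation}

Take $\psi=\beta$. Then $\rho(s)^2\le2\Psi(s)\le\Lambda s^2$, so Young's inequality yields
\[
\|\rho(u(t))\|^2+\int_0^t\|\nabla P\beta(u)\|^2\le\Lambda|\Omega|+\|g\|_\infty^2\|b\|_T^2 .
\]
Since $|u|\le1+|\rho(u)|$ and $\|P\beta(u)\|\le\Lambda\|u\|$, this bounds the first two norms in the statement. Equation \eqref{Pb} then bounds the third.

If $P=I$, take $\psi=\rho$, so that $\Psi=\rho^2/2$. This choice is admissible because
\[
\rho(u)=\min\{\beta(u),0\}+\max\{\beta(u)-\beta(1),0\},
\qquad
\nabla\rho(u)=\mathbf 1_{\{u\notin[0,1]\}}\nabla\beta(u).
\]
We have $\nabla\beta(u)\cdot\nabla\rho(u)\ge0$, $g(u)\nabla\rho(u)=0$ by (H2), and $\Psi(u_0)=0$ by (H3). Hence \eqref{energy} forces $\rho(u)=0$, that is, $0\le u\le1$.
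\end{proof}

The next lemma is the only compactness argument in the paper.

\begin{lemma}\label{lem:compact}
Let $\Pi_n=P_n$ for all $n$, or $\Pi_n=I$ for all $n$. Let $u_n$ be a $(\Pi_n,b_n)$-solution, where $b_n\rightharpoonup b$ weakly in $L^2(Q_T)^N$. Then a subsequence of $(u_n)$ converges strongly in $L^2(Q_T)$ to an $(I,b)$-solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bound} and the Aubin--Lions lemma, a subsequence converges to some $u$ weakly in $L^2(Q_T)\cap H^1(0,T;V^*)$ and strongly in $L^2(0,T;V^*)$. Since $\Pi_nu_n=u_n$,
\[
\la u_n-u,\beta(u_n)-\beta(u)\ra
=\la u_n-u,\Pi_n\beta(u_n)\ra+\la\Pi_nu-u,\beta(u_n)\ra-\la u_n-u,\beta(u)\ra .
\]
The time integral of each term on the right tends to zero. For the first, $\Pi_n\beta(u_n)$ is bounded in $L^2(0,T;V)$. For the second, $\Pi_nu\to u$ and $\beta(u_n)$ is bounded in $L^2(Q_T)$. For the third, $u_n\rightharpoonup u$.

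Fix $\eta>0$. The function $s\mapsto\beta(s+\eta)-\beta(s)$ is continuous, positive, and equal to $\eta$ for large $|s|$, so it has a minimum $\mu>0$. An interval of length $l\ge\eta$ contains at least $l/(2\eta)$ non-overlapping intervals of length $\eta$. Therefore
\[
(r-s)^2\le\eta^2+\frac{2\eta}{\mu}(r-s)\bigl(\beta(r)-\beta(s)\bigr)\qquad(r,s\in\R).
\]
It follows that $\limsup_n\|u_n-u\|_T^2\le\eta^2|Q_T|$ for every $\eta$. Thus $u_n\to u$ in $L^2(Q_T)$.

As $\beta$ and $g$ are Lipschitz continuous, $\Pi_n\beta(u_n)\to\beta(u)$ and $g(u_n)\to g(u)$ in $L^2(Q_T)$. By boundedness, $\Pi_n\beta(u_n)\rightharpoonup\beta(u)$ in $L^2(0,T;V)$ and $g(u_n)b_n\rightharpoonup g(u)b$ in $L^2(Q_T)^N$. Since $\Pi_n$ is self-adjoint and tends strongly to $I$, we can pass to the limit in \eqref{Pb}. Finally, $u(0)=u_0$ because the trace at $t=0$ is weakly continuous on $H^1(0,T;V^*)$.
\end{proof}

\subsection{Galerkin approximation}

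One inequality suffices for the chemicals. If $v\in X$ and $\xi\partial_tv+(1-d\Delta)v=f$ with $\xi,d>0$, then
\begin{equation}\label{square}
\xi^2\|\partial_tv\|_T^2+\|(1-d\Delta)v\|_T^2\le\|f\|_T^2+\xi\bigl(\|v(0)\|^2+d\|\nabla v(0)\|^2\bigr).
\end{equation}
To see this, square the equation and integrate over $Q_T$. The cross term is the integral over $(0,T)$ of $\xi\frac{d}{dt}(\|v\|^2+d\|\nabla v\|^2)$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We seek $u_n$ and $v_{j,n}$ with values in the range of $P_n$ such that
\begin{align*}
&\partial_tu_n=\Delta P_n\beta(u_n)-\nabla\cdot P_n\bigl(g(u_n)b_n\bigr),
\qquad b_n:=\sum_{j=1}^Ma_j\nabla v_{j,n},\\
&\xi\partial_tv_{j,n}+(1-d_j\Delta)v_{j,n}=P_n\sigma(u_n),
\end{align*}
with initial values $P_nu_0$ and $P_nv_{0j}$. This is a finite system of ordinary differential equations. Its vector field is locally Lipschitz continuous and, since $g$ is bounded, grows at most linearly. It therefore has a solution on $[0,T]$, and $u_n$ is a $(P_n,b_n)$-solution.

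Since $0\le\sigma\le1$, inequality \eqref{square} bounds $v_{j,n}$ in $X$ uniformly in $n$. Along a subsequence, $v_{j,n}\rightharpoonup v_j$ in $X$ for every $j$, so $b_n\rightharpoonup b:=\sum_ja_j\nabla v_j$. By Lemma~\ref{lem:compact}, a further subsequence of $(u_n)$ converges in $L^2(Q_T)$ to an $(I,b)$-solution $u$, and $0\le u\le1$ by Lemma~\ref{lem:bound}. Hence $P_n\sigma(u_n)\to\sigma(u)=u$ in $L^2(Q_T)$. The linear equations for $v_{j,n}$ and their initial conditions now pass to the weak limit.
\end{proof}

\section{Deviation from the parabolic--elliptic system}\label{sec:relax}

We compare each chemical with the quasi-static field generated by the same density.

\begin{lemma}\label{lem:relax}
If $d_j\ge1$, then every weak solution of \eqref{KS}, \eqref{init} satisfies
\[
\|\nabla v_j-\nabla w_j*u\|_T\le\xi\,\|\partial_tu\|_{L^2(0,T;V^*)}.
\]
\end{lemma}

\begin{proof}
Since $(1+|k|^2)^{1/2}\le1+d_j|k|^2$, Parseval's identity gives
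\[
\|\nabla f\|\le\|(1-d_j\Delta)f\|\quad(f\in H^2(\Omega)),
\qquad
\|w_j*f\|\le\|f\|_{V^*}\quad(f\in V^*).
\]
We have $w_j*u\in X$, because $u\in L^2(Q_T)$ and $\partial_tu\in L^2(0,T;V^*)$. The difference $e:=v_j-w_j*u\in X$ satisfies
\[
\xi\partial_te+(1-d_j\Delta)e=-\xi\,w_j*\partial_tu,\qquad e(0)=0 .
\]
By \eqref{square}, $\|\nabla e\|_T\le\|(1-d_j\Delta)e\|_T\le\xi\|w_j*\partial_tu\|_T\le\xi\|\partial_tu\|_{L^2(0,T;V^*)}$.
\end{proof}

\section{Approximation of the interaction operator}\label{sec:kernel}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Write $\nabla K(x)=\kappa(|x|)x/|x|$, and $k=r\theta$ with $r\ge0$ and $|\theta|=1$. By (H4),
\[
\widehat{\nabla W}(k)=\int_{\R^N}\nabla K(x)e^{-ir\theta\cdot x}dx=i\,m(r)\,\theta,
\qquad
m(r):=-\int_{\R^N}\kappa(|x|)\frac{x_1}{|x|}\sin(rx_1)\,dx .
\]
Indeed, the cosine part and the components orthogonal to $\theta$ vanish by oddness, and a rotation takes $\theta$ to the first coordinate vector. The function $m$ is real and continuous, $m(0)=0$, and $m(r)\to0$ as $r\to\infty$ by the Riemann--Lebesgue lemma. The corresponding coefficient of $\nabla w_j$ is $i\theta\,r/(1+d_jr^2)$. By Parseval's identity, it is enough to achieve
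\begin{equation}\label{scalar}
\sup_{r\ge0}\Bigl|m(r)-\sum_{j=1}^M\frac{a_jr}{1+d_jr^2}\Bigr|\le\delta .
\end{equation}

Choose a continuous $m_0$ with compact support in $(0,\infty)$ and $|m-m_0|\le\delta/3$. In terms of $y=1/(1+r^2)$, we can write $m_0(r)=ry\,h(y)$ with $h\in C([0,1])$. By the Weierstrass theorem, there is a real polynomial $p$ with $|h-p|\le\delta/3$ on $[0,1]$. Fix $M>\deg p$. Since $0\le ry\le1$, the bounded function
\[
R(r):=ry\,p(y)=\frac{r\,q(r^2)}{(1+r^2)^M}
\]
satisfies $|m-R|\le2\delta/3$. Here $q$ is a polynomial of degree less than $M$.

It remains to split the multiple pole. Let $d_j:=1+j\tau$ with $0<\tau\le1/M$. These numbers are distinct, so partial fractions in the variable $r^2$ give real $a_j$ with
\[
\sum_{j=1}^M\frac{a_jr}{1+d_jr^2}
=\frac{r\,q(r^2)}{\prod_{j=1}^M(1+d_jr^2)}
=R(r)\prod_{j=1}^M\frac{1+r^2}{1+d_jr^2}.
\]
The last product lies between $(1+M\tau)^{-M}$ and $1$ for all $r$. For small $\tau$, the sum is thus within $\delta/3$ of $R$, and \eqref{scalar} follows.
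\end{proof}

\begin{remark}
Although we do not need it, the $L^1$ approximation of \citet[Theorem~2.8]{IMT} follows quickly. For $0<s<1/N$, let $G$ be the convolution of the Green functions with diffusion coefficients $s,2s,\dots,Ns$. It is a probability density, and it lies in $L^2(\Omega)$ because $\hat G(k)=O(|k|^{-2N})$. As $s\to0$, each $\hat G(k)$ tends to $1$, so $\nabla W*G\to\nabla W$ in $L^1(\Omega)$. For fixed $s$, Theorem~\ref{thm:kernel} with $f=G$ approximates $\nabla W*G$ by $\nabla\sum_ja_jw_j*G$ in $L^2(\Omega)$, hence in $L^1(\Omega)$. Since $Ns<1\le d_j$, partial fractions show that each $w_j*G$ is a linear combination of Green functions.
\end{remark}

\section{The joint limit and the comparison theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $n\in\N$, choose $M$, $a_j$ and $d_j$ by Theorem~\ref{thm:kernel} with $\delta=1/n$. Then choose $\xi\in(0,1]$ with $\xi\sum_j|a_j|\le1/n$. By Theorem~\ref{thm:exist}, problem \eqref{KS}, \eqref{init} with these parameters has a weak solution. Take any one, and denote its density by $u_n$ and its drift $\sum_ja_j\nabla v_j$ by $b_n$.

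We claim that a subsequence of $(u_n)$ converges in $L^2(Q_T)$ to a weak solution of \eqref{AD}. Since $u_n$ is an $(I,b_n)$-solution, Theorem~\ref{thm:kernel} and Lemmas~\ref{lem:relax} and~\ref{lem:bound} give
\begin{equation}\label{drift}
\|b_n-\nabla W*u_n\|_T
\le\frac1n\Bigl(\|u_n\|_T+\|\partial_tu_n\|_{L^2(0,T;V^*)}\Bigr)
\le\frac{C_0}{n}\bigl(1+\|b_n\|_T\bigr),
\end{equation}
where $C_0$ does not depend on $n$. Moreover, $|\nabla W*u_n|\le\|\nabla W\|_{L^1(\Omega)}$. For $n\ge2C_0$, the term $\|b_n\|_T$ on the right of \eqref{drift} can be absorbed. Hence $(b_n)$ is bounded, and \eqref{drift} shows that $b_n-\nabla W*u_n\to0$ in $L^2(Q_T)^N$.

Along a subsequence, $b_n\rightharpoonup b$ and, by Lemma~\ref{lem:compact}, $u_n$ converges in $L^2(Q_T)$ to an $(I,b)$-solution $u$. Then $\nabla W*u_n\to\nabla W*u$ by Young's convolution inequality, so $b=\nabla W*u$. Since also $0\le u\le1$, the claim is proved.

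If the theorem failed for some $\eps$, we could choose every $u_n$ at distance at least $\eps$ from all weak solutions of \eqref{AD}. This contradicts the claim.
\end{proof}

\section{Conclusion}

The approximation of the haptotaxis model by a chemotaxis system rests on the stability of the population equation under weak convergence of its drift and on the scalar estimate \eqref{scalar}. The proof also indicates how to choose the parameters. They depend only on $W$ and the tolerance $\delta$, the diffusion coefficients may be taken in $[1,2]$, and any relaxation time with $\xi\sum_j|a_j|\le\delta$ is small enough. As in \citet{IMT}, the final step uses compactness. It gives neither a rate linking $\delta$ to $\eps$ nor uniqueness of weak solutions.

\end{document}
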